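\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\new%
command{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{\Large Sparse Multi-Reference Alignment in Polynomial Time:\\
Phase Retrieval, Linked Clusters and the Square-Root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
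\maketitle

\begin{abstract}
In Multi-Reference Alignment (MRA), a signal of length $L$ is observed through randomly shifted copies in Gaussian noise of level $\sigma$. Sparsity can lower the sample complexity from $\sigma^6$ to $\sigma^4$. We determine, in the low-degree model of computation, when this gain is available to efficient estimators. For a Bernoulli--Gaussian signal of sparsity $s=L^\alpha$ and for $\sigma^2\ge s$, the threshold number of samples is, up to a factor $L^{o(1)}$,
\[
\sigma^4L\quad\text{if }\alpha<1/2,\qquad\qquad \sigma^6L^{5/2}/s^3\quad\text{if }\alpha>1/2 .
\]
Above the threshold we give polynomial-time algorithms. Below it we prove that polynomials of degree $L^c$ in the samples have vanishing overlap with the signal. For $1/2<\alpha<1$ this holds even when the exact power spectrum is supplied, although we show that the power spectrum determines the signal. Thus $\sqrt L$ is also the threshold for noiseless crystallographic phase retrieval. The lower bound comes from a linked-cluster expansion in which the signal acts as its own noise.
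\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The MRA problem}
The data in the MRA model are
\begin{equation}\label{eq:model}
y_i=R_i\theta+\sigma\xi_i,\qquad i=1,\dots,n .
\end{equation}
Here $\theta:\Z_L\to\R$ is the signal, the $R_i$ are uniformly random cyclic shifts, the $\xi_i$ are standard Gaussian vectors, and all of these are independent. The model isolates a basic difficulty of cryo-electron microscopy: when $\sigma$ is large, individual observations cannot be aligned, and the signal must be read from shift-invariant statistics.

The second moment of the data gives the power spectrum of $\theta$ and costs of order $\sigma^4$ samples. A generic signal needs the third moment as well, which costs $\sigma^6$ \cite{BNR,PWBRS}. Ghosh and Rigollet \cite{GR} showed that the second moment locally suffices for collision-free signals and for sparse symmetric signals, so that the restricted MLE attains the $\sigma^4$ rate. They left two questions for later work. One concerns algorithms. The other concerns the joint dependence on noise, sparsity and dimension, in the spirit of \cite{RBO}.

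The two questions are linked. Bendory, Mickelin and Singer \cite{BMS} observed that projection algorithms attain the $\sigma^4$ rate but take time exponential in the sparsity. Bispectrum inversion is fast but needs $\sigma^6$ samples, and convex relaxations achieve both goals only for very sparse signals. This suggests a gap between what is statistically possible and what is computationally feasible. We locate this gap, and we find the sample complexity of efficient estimation on both sides of it.

\subsection{Sample complexity of efficient estimation}

\subsubsection{Some notations and concepts}
Throughout, $\theta$ is \emph{Bernoulli--Gaussian} with sparsity $s$. Its entries $\theta(t)$ are independent, standard Gaussian with probability $p=s/L$, and zero otherwise. No symmetry is imposed. Its autocorrelation is
\[
a(\ell)=\sum_{t\in\Z_L}\theta(t)\theta(t+\ell),
\]
which is linearly equivalent to the power spectrum. A non-zero lag $\ell$ receives on average
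\[
\mu=s^2/L
\]
contributions. We work in the high-noise regime $\sigma^2\ge s=\E\|\theta\|^2$, with no upper bound on $\sigma$.

Let $\cG$ be the group generated by the shifts, the reflection $t\mapsto-t$ and the change of sign, and put $\rho(\varphi,\theta)=\min_{g\in\cG}\|\varphi-g\theta\|$. Norms are Euclidean for vectors and tensors, and operator norms for matrices. An event holds \emph{with high probability} if its probability tends to $1$ as $L\to\infty$, uniformly in $\sigma$ and $n$.

For lower bounds we model efficient estimators by polynomials of low degree \cite{Hop,KWB,SW}. Degree $O(\log L)$ already accounts for the usual spectral methods and methods of moments. Our bounds allow the degree to be a power of $L$.

\subsubsection{The computational threshold}
For $s=L^\alpha$, define
\[
n_*=\begin{cases}\sigma^4L,&0<\alpha<1/2,\\[2pt]
\sigma^6L^{5/2}/s^3,&1/2<\alpha\le1.\end{cases}
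\]

\begin{thm}\label{thm:main}
Fix $\alpha\in(0,1]\setminus\{1/2\}$ and $\eps>0$. There are $c>0$ and an integer $r$ such that the following holds for all large $L$, for $s=L^\alpha$ and for all $\sigma^2\ge s$.
\begin{itemize}
\item[(i)] If $n\ge L^\eps n_*$, a randomized algorithm running in time polynomial in $n$ and $L$ returns $\wt\theta$ such that $\rho(\wt\theta,\theta)\le L^{-c}\|\theta\|$ with high probability.
\item[(ii)] If $n\le L^{-\eps}n_*$, every $\R^L$-valued polynomial $f$ of degree at most $L^c$ in the samples satisfies
\begin{equation}\label{eq:overlap}
\E\max_{g\in\cG}\langle f,g\theta\rangle\le L^{-c}\sqrt s\,\big(\E\|f\|^{2r}\big)^{1/2r}.
\end{equation}
For $\alpha>1/2$, this remains true if $f$ also takes the exact power spectrum of $\theta$ as input.
\end{itemize}
\end{thm}

An accurate estimator makes the left side of \eqref{eq:overlap} close to $\sqrt s\,\|f\|$, so part (ii) excludes even weak recovery. The exponent of $\sigma$ therefore jumps from $4$ to $6$ at $s=\sqrt L$. The case $\alpha=1$ is ordinary MRA with a Gaussian signal, where the threshold is $\sigma^6/\sqrt L$.

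\subsubsection{The lower bound in quantitative form}
Part (ii) follows from a non-asymptotic bound on the estimation of tensor powers. Let $\theta^\circ$ denote $\theta$ with its average entry subtracted.

\begin{thm}\label{thm:lower}
There is an absolute constant $C_0$ with the following property. Let $1\le s\le L$ and $\sigma^2\ge s$, and let $D,r\ge1$ be integers. Let $f$ be a polynomial of degree at most $D$ with values in $(\R^L)^{\otimes r}$. Assume one of the following.
\begin{itemize}
\item[(A)] The variables of $f$ are the samples and the exact power spectrum, and
\[
(D+r)^{C_0}\le\min\big\{\mu,\ \sigma^6L^{5/2}/(s^3n)\big\}.
\]
\item[(B)] The variables of $f$ are the samples, $\mu\le1$, and $(D+r)^{C_0}\le\min\{s,\ \sigma^4L/n\}$.
\end{itemize}
Then
\[
\E\big\langle f,(\theta^\circ)^{\otimes r}\big\rangle\le (D+r)^{C_0r}\,(1+\mu)^{r/4}\,\big(\E\|f\|^2\big)^{1/2}.
\]
\end{thm}

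For comparison, let $r$ be even and suppose that the orbit of $\theta$ is known. Averaging $(g\theta^\circ)^{\otimes r}$ over $\cG$ then gives an estimator whose normalized correlation is at least of order $s^{r/2}L^{-1/2}$. In case (A), the theorem limits polynomials to about $s^{r/2}L^{-r/4}$.

\subsubsection{Estimation without computational constraints}
The power $\sigma^6$ in Theorem \ref{thm:main} is not caused by a lack of information.

\begin{thm}\label{thm:ident}
Fix $\alpha\in(0,1)$ and let $s=L^\alpha$. There is a Borel map $\Psi_L$ such that $\Psi_L(a)\in\cG\theta$ with high probability. Consequently, for each $\eta>0$ and all large $L$, there is a constant $C(L,\eta)$ such that for every $\sigma^2\ge s$, some estimator based on $C(L,\eta)\sigma^4$ samples satisfies $\rho(\wt\theta,\theta)\le\eta$ with probability at least $1-\eta$.
\end{thm}

For $1/2<\alpha<1$, the statistical exponent of $\sigma$ is thus at most $4$, while the low-degree exponent is $6$.

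\begin{rem}
Theorem \ref{thm:lower} is an unconditional statement about polynomials. That it reflects the power of all polynomial-time algorithms is the usual low-degree heuristic, which we do not prove. We have not optimized $c$ or $C_0$, and we do not resolve the window $s=L^{1/2+o(1)}$.
\end{rem}

\subsection{Main ideas and ingredients}

\subsubsection{Self-noise and linked clusters}
Schramm and Wein \cite{SW} bound low-degree estimators using the variance created by additive noise. This is not enough here, since the power spectrum is effectively noiseless once $n\gg\sigma^4$. We take the missing variance from the signal. A typical entry $a(\ell)$ has size $\sqrt\mu$, and any one pair of support points contributes $O(1)$ to it.

As in the work of Sohn and Wein \cite{SoW}, we construct a dual certificate. Ours is a differential operator in the signal and in the samples, and it is invariant under changes of the Fourier phases of the signal. We expand it in graphs. All graphs with a component detached from the estimated quantity cancel exactly, as in the linked-cluster theorem of many-body physics \cite{Gol}. This cancellation is essential, because each detached component would cost a factor $L$. For the remaining graphs, a count of $\Z_L$-valued flows assigns weight $1/\mu$ to each fourth cumulant of the prior and, when $\alpha>1/2$, weight $n/n_*$ to each third cumulant of a sample. These weights give the two conditions in (A).

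\subsubsection{Cliques and cocycles}
Below $\sqrt L$ we look for small sets all of whose differences occur in the support of $a$. Almost all such sets are copies of subsets of the support of $\theta$, and a random one serves as a reference for reading off the signal.

Above $\sqrt L$ and near the threshold, each entry of the empirical bispectrum is dominated by noise. For every $d$ we recover the products of Fourier coefficients at distance $d$ as a top singular vector. The unknown phases of these vectors form an approximate cocycle, which we correct by averaging, following Kazhdan \cite{Kaz}. The resulting threshold is the analogue of the spectral threshold in tensor PCA \cite{HSS}.

\subsection{Connection to Phase Retrieval}

\subsubsection{Crystallographic phase retrieval}
Recovering a sparse signal from its power spectrum is the crystallographic phase retrieval problem \cite{BE}. Elser, Lan and Bendory \cite{ELB} found experimentally that the cost of the best solvers grows exponentially in $\mu$; see also \cite{Els}. The algorithm of Section \ref{sec:dilute} uses only $a$, and Theorem \ref{thm:lower}(A) allows $n=0$. This gives the following statement.

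\begin{cor}\label{cor:cpr}
Suppose that the exact power spectrum of $\theta$ is given. For $\alpha<1/2$, a polynomial-time algorithm recovers $\theta$ up to $\cG$ with relative error $L^{-c}$, with high probability. For $\alpha>1/2$, every polynomial of degree at most $L^c$ in the power spectrum satisfies \eqref{eq:overlap}.
\end{cor}

The corollary covers any polynomial formula in the intensities, such as those of the classical direct methods \cite{HK}. Its proof uses the continuity of the amplitudes. For exact data from integer signals, number-theoretic algorithms are available \cite{HGS}.

\subsubsection{Earlier work}
Uniqueness up to $s=L/2$ was conjectured by Bendory and Edidin \cite{BE}, and proved by Edidin and Suresh for sparsity in a generic basis \cite{ES}. In the standard basis, Zhang and Zhang \cite{ZZ} prove local stability for random supports of size $L^{1-\eps}$. Minimax rates for collision-free MRA appear in \cite{GMP}, and rates for dense signals that are explicit in the dimension appear in \cite{DFZ}.

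On the algorithmic side, Jaganathan, Oymak and Hassibi \cite{JOH} reach sparsity $L^{1/2-\eps}$ for the aperiodic autocorrelation, where the extreme lags provide a starting point. Efficient third-moment methods for MRA are given in \cite{BBMZS,PWBRS,MW}. We know of no earlier low-degree lower bound for sparse MRA or for crystallographic phase retrieval.

\section{Low-degree estimators and linked clusters}\label{sec:lower}

\subsection{Proof of Theorem \ref{thm:main}(ii)}
We assume Theorem \ref{thm:lower}. Fix an even $r\ge8/\alpha$, and let $f$ have degree $D\le L^c$. For small $c$, Theorem \ref{thm:lower} applies to $f^{\otimes r}$, which has degree $rD$.

Shifting $\theta$ does not change its joint law with the data. Hence $\E\langle f,g\theta^\circ\rangle^r$ is the same for all shifts $g$. Reflections are handled by reflecting $f$. Bounding the maximum by a sum, we get
\[
\Big(\E\max_{g\in\cG}\langle f,g\theta^\circ\rangle^r\Big)^{1/r}
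\le(2L)^{1/r}(rD+r)^{C_0}(1+\mu)^{1/4}\big(\E\|f\|^{2r}\big)^{1/2r}.
\]
Now $(1+\mu)^{1/4}\le2\sqrt s\,L^{-\alpha/4}$ and $(2L)^{1/r}\le2L^{\alpha/8}$. Also $\E\|\theta-\theta^\circ\|^2=p\le1$. This gives \eqref{eq:overlap} for small $c$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
Divide the signal and the samples by $\sqrt p$. The signal becomes $X=\theta/\sqrt p$, whose entries have unit variance, and the noise level becomes $\nu=\sigma/\sqrt p$. For a vector $v$ we write $v(t)$ for its entries and
\[
v_k=L^{-1/2}\sum_tv(t)e^{2\pi\mathrm ikt/L}
\]
for its Fourier coordinates. Thus $\sum_tu(t)v(t)=\sum_ku_{-k}v_k$.

We give the estimator free access to an algebra $\cA$ of polynomials in the signal. In case (A), $\cA$ is generated by $x_0$ and the products $x_kx_{-k}$. In case (B), it is generated by $x_0$ alone. An \emph{observable} is a finite sum of products $g(X)h(y)$, with $g\in\cA$ and $h$ a complex polynomial in the samples. For an observable $f$ and a multi-index $\beta$, put
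\[
F_\beta(x)=\E\big[\partial_y^\beta f\mid X=x\big].
\]
Suppose that $f$ has degree at most $D$ in the samples and the generators of $\cA$. Then $F_\beta$ is a polynomial of degree at most $2D$, and it vanishes for $|\beta|>D$.

Let $c=\sum c_{\gamma\beta}z^\gamma\lambda^\beta$ be a formal power series in vectors $z$ and $\lambda=(\lambda_1,\dots,\lambda_n)$, which are dual to $x$ and $(y_1,\dots,y_n)$. Define
\begin{align*}
c(f)&=\sum_{\gamma,\beta}c_{\gamma\beta}\,\E\big[\partial^\gamma F_\beta(X)\big],\\
\|c\|_D^2&=\sum_{|\gamma|\le2D,\ |\beta|\le D}|c_{\gamma\beta}|^2\,\gamma!\,\beta!\,(8D^2)^{|\gamma|}\nu^{-2|\beta|}.
\end{align*}
The \emph{Fock norm} $(\sum|P_\gamma|^2\gamma!)^{1/2}$ of a polynomial $P$ is invariant under unitary changes of variables. So $\|c\|_D$ may also be computed in Fourier coordinates.

\begin{lem}\label{lem:bessel}
If $f$ is an observable of degree at most $D$, then $|c(f)|\le\|c\|_D(\E|f|^2)^{1/2}$.
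\end{lem}

\begin{lem}\label{lem:cert}
Assume (A) or (B), with $C_0$ large enough. For each $q\in(\Z_L\setminus\{0\})^r$ there is a series $c^q$ such that $\E[X_{q_1}\cdots X_{q_r}f]=c^q(f)$ for every observable $f$. Moreover,
\[
\Big(p^r\sum_q\|c^q\|_D^2\Big)^{1/2}\le(D+r)^{C_0r}(1+\mu)^{r/4}.
\]
\end{lem}

To deduce Theorem \ref{thm:lower}, expand the tensor $f$ in Fourier coordinates. Then
\[
\E\langle f,(\theta^\circ)^{\otimes r}\rangle=p^{r/2}\sum_qc^q(f_{-q}).
\]
The two lemmas, Cauchy--Schwarz and Parseval's identity give the stated bound. \qed

\subsection{Proof of Lemma \ref{lem:bessel}}
We start in one variable. Let $F$ have degree at most $m=2D$, and put $F^*(u)=F(u/\sqrt p)$. Expand $F^*=\sum_i\phi_ih_i$ in orthonormal Hermite polynomials and put $v=\sum_{i\ge1}|\phi_i|^2$. The law of $\theta(0)$ is standard Gaussian with probability $p$, so $\Var F(X(0))\ge pv$.

We have $h_i^{(j)}=\sqrt{i!/(i-j)!}\,h_{i-j}$. Also $|\E h_l(\theta(0))|\le1$, because $|h_l(0)|\le1$. By Cauchy--Schwarz, for $j\ge1$,
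\[
|\E F^{(j)}(X(0))|^2=p^j|\E F^{*(j)}(\theta(0))|^2\le m^{j+1}pv\le m^{j+1}\Var F(X(0)).
\]
With $\delta=1/(2m^2)=1/(8D^2)$ we have $\sum_{j\ge1}\delta^jm^{j+1}/j!=m(e^{1/(2m)}-1)\le1$. Therefore
\[
\sum_{j\ge0}\frac{\delta^j}{j!}|\E F^{(j)}(X(0))|^2\le\E|F(X(0))|^2 .
\]
This says that a linear map between Hilbert spaces is a contraction. Its $L$-th tensor power is then a contraction too, so
\[
\sum_\gamma\frac{\delta^{|\gamma|}}{\gamma!}|\E\partial^\gamma F_\beta(X)|^2\le\E|F_\beta(X)|^2 .
\]
Next, expand $f$ in Hermite polynomials of the noise, given $X$ and the shifts, and apply Jensen's inequality to the shifts. This gives
\[
\sum_\beta\frac{\nu^{2|\beta|}}{\beta!}\E|F_\beta(X)|^2\le\E|f|^2 .
\]
Combine the last two displays and apply Cauchy--Schwarz. \qed

\subsection{Proof of Lemma \ref{lem:cert}}

\subsubsection{Two cumulant expansions}
Let $K(z)=\log\E e^{\langle z,X\rangle}-\frac12\langle z,z\rangle$. The function $\log(1+p(e^{u^2/2}-1))$ is even, analytic and bounded by $2p$ on the disc $|u|\le1$. Cauchy's estimate gives
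\begin{equation}\label{eq:K}
K(z)=\sum_{j\ge4}\kappa_j\sum_{k_1+\dots+k_j=0}z_{k_1}\cdots z_{k_j},\qquad|\kappa_j|\le2s^{1-j/2}.
\end{equation}
For a single random shift $R$,
\begin{equation}\label{eq:H}
\log\E_Re^{\langle\lambda_i,Rx\rangle}=\sum_{j\ge1}\sum_{k_1,\dots,k_j}\omega(k_1,\dots,k_j)\prod_{b=1}^j\lambda_{i,-k_b}x_{k_b}.
\end{equation}
Here $j!\,\omega$ is the joint cumulant of the variables $e^{2\pi\mathrm ik_bT/L}$, with $T$ uniform on $\Z_L$. The moment--cumulant formula gives $|\omega|\le j^j/j!\le e^j$. Replacing $T$ by $T+1$ shows that $\omega=0$ unless $\sum k_b=0$. For $j\ge2$, it also vanishes if some $k_b=0$, since that variable is then constant.

Let $H(\lambda,x)$ be the sum over $i$ of the terms of \eqref{eq:H} with $j\ge3$ in case (A), and with $j\ge2$ in case (B). In both cases the omitted terms have coefficients in $\cA$.

\subsubsection{The equation for the certificate}
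For a series $P(z)$ and a polynomial $F(x)$, put $[P,F]=(P(\partial)F)(0)$. Let $\wt F=e^{\Delta/2}F$, so that $\wt F(x)=\E F(x+\xi)$ with $\xi$ standard Gaussian. Since $\E F(X)=[\E e^{\langle z,X\rangle},F]$, we have
\begin{equation}\label{eq:pair}
\E[(P(\partial)F)(X)]=[Pe^K,\wt F].
\end{equation}
Gaussian integration by parts gives $\wt{x(t)F}=(x(t)+\partial_{x(t)})\wt F$. The transposes of these operators are $z(t)+\partial_{z(t)}$. They commute with each other, and in Fourier coordinates they become
\[
Z_k=z_k+\partial/\partial z_{-k}.
\]
Hence $[P,\wt{QF}]=[Q(Z)P,\wt F]$ for every polynomial $Q$.

The algebra $\cA$ is spanned by Fourier monomials. It is stable under $\Delta$ and under $k\mapsto-k$. Let $\Pi$ delete from a series in $z$ all Fourier monomials outside $\cA$. A Fourier monomial in $z$ pairs non-trivially only with the reflected monomial in $x$. So $[P,\wt G]=[\Pi P,\wt G]$ for all $G\in\cA$.

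Put $U=e^{H(\lambda,Z)}e^{K(z)}$ and $Z_q=Z_{q_1}\cdots Z_{q_r}$. Suppose that $c$ solves
\begin{equation}\label{eq:cert}
\Pi c=c,\qquad \Pi Uc=\Pi Z_qU1 .
\end{equation}
Then, by \eqref{eq:pair}, for every $G\in\cA$,
\begin{equation}\label{eq:identity}
\E[X_{q_1}\cdots X_{q_r}Ge^H]=[Z_qU1,\wt G]=[Uc,\wt G]=\E\big[c(\partial,\lambda)(Ge^H)\big]
\end{equation}
as formal series in $\lambda$. The observables are spanned by the $\lambda$-coefficients of the functions $f=g(X)\exp(\sum_i\langle\lambda_i,y_i\rangle)$ with $g\in\cA$. For such $f$ we have $F_\beta=\lambda^\beta Ge^H$, where $G$ is a series in $\lambda$ with coefficients in $\cA$. So \eqref{eq:identity} is the identity required in Lemma \ref{lem:cert}.

\subsubsection{Clusters}
A \emph{$K$-vertex} is an ordered tuple $(k_1,\dots,k_j)$ occurring in \eqref{eq:K}. It carries the scalar $\kappa_j$ and the operator $\prod z_{k_b}$. An \emph{$H$-vertex} is a sample index $i$ together with a tuple occurring in $H$. It carries the scalar $\omega\prod\lambda_{i,-k_b}$ and the operator $\prod Z_{k_b}$. We call $q$ the \emph{root}, and the entries of all these tuples \emph{legs}. The legs of each vertex sum to zero; no such condition is placed on the root. Only $K$-vertices can have zero legs. A \emph{cluster} is a finite multiset of vertices.

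Regard the scalars of the vertices as independent indeterminates. Then $U-I$ has no constant term, and \eqref{eq:cert} has the unique formal solution
\begin{equation}\label{eq:neumann}
c=\sum_{m\ge0}\big(-\Pi(U-I)\big)^m\,\Pi Z_qU1 .
\end{equation}
Let $c_\cC(z)$ be the coefficient of the monomial in the indeterminates that corresponds to the cluster $\cC$. Restoring the scalars, we define
\[
c^q=\sum_\cC w_\cC\,\lambda^{\beta(\cC)}c_\cC(z),
\]
where $w_\cC$ is the product of the numbers $\kappa_j$ and $\omega$ over $\cC$.

Give each $z_k$ weight $1$ and each $\lambda_{i,k}$ weight $2$. Each leg of a vertex raises the weight by at least $1$, and the root lowers it by at most $r$. A cluster with $d$ legs thus produces monomials of weight at least $d-r$. So $c^q$ is a well-defined series, and it solves \eqref{eq:cert}. Only clusters with $d\le4D+r$ contribute to $\|c^q\|_D$.

\begin{lem}[Linked clusters]\label{lem:linked}
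Let $\cC$ have $d$ legs, put $d'=d+r$, and suppose that $c_\cC\ne0$.
\begin{itemize}
\item[(a)] $c_\cC$ has degree at most $d'$ and Fock norm at most $(2d')^{d'}$.
\item[(b)] The non-zero legs of $\cC$ and of the root can be paired, each $k$ with a $-k$, so that the resulting multigraph on the vertices and the root is connected.
\item[(c)] If $z^\gamma$ occurs in $c_\cC$, every non-zero leg occurs, up to sign, as a frequency in $q$, in $\lambda^{\beta(\cC)}$ or in $z^\gamma$.
\item[(d)] In case (B), the number of non-zero $K$-legs is at most $r$ plus the number of $H$-legs.
\end{itemize}
\end{lem}

\begin{proof}
(a) Suppose that $\cC$ has $V\le d/2$ vertices. A term of \eqref{eq:neumann} contributing to $c_\cC$ is specified by an ordering of the vertices and by the positions of the projections. There are at most $V!\,2^V\le d'^{\,d'/2}$ such terms, with coefficients of modulus at most $1$. Each applies projections and $d'$ operators $z_k$ or $Z_k$ to the constant $1$. On polynomials of degree less than $d'$, these operators have norm at most $2\sqrt{d'}$.

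(b) The \emph{charge} of a monomial at a non-zero class $\{k,-k\}$ is the exponent of $z_k$ minus that of $z_{-k}$. If $k=-k$, it is the parity of the exponent. The operators $z_k$ and $Z_k$ change the charge in the same way, and monomials in $\cA$ have zero charge. So the non-zero legs admit some pairing.

We next show that one cannot split $\cC=\cC_1\sqcup\cC_2$, with $\cC_2$ non-empty, so that $\cC_2$ shares no non-zero class with $\cC_1$ or with the root. Suppose one could. Set the indeterminates of all vertices outside $\cC$ to zero. No operator differentiates in $z_0$, so we may treat $z_0$ as a scalar. Then $U=U_1U_2$ and $\Pi=\Pi_1\Pi_2$, where the two factors act on disjoint sets of variables. Let $c_1$ solve \eqref{eq:cert} for $U_1$. It involves only the first set of variables, and so
\[
\Pi Uc_1=(\Pi_1U_1c_1)(\Pi_2U_21)=(\Pi_1Z_qU_11)(\Pi_2U_21)=\Pi Z_qU1 .
\]
By uniqueness, $c=c_1$. This does not involve the indeterminates of $\cC_2$, which contradicts $c_\cC\ne0$.

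Now take a pairing with the fewest components, and suppose that some component $\Gamma$ does not contain the root. By the previous paragraph, an edge $e$ of $\Gamma$ has the same class as an edge $e'$ of another component. The edge $e$ is not a bridge. Otherwise, summing the legs on one side of it would show that its frequency is zero. Exchanging partners between $e$ and $e'$ therefore merges the two components, which is a contradiction.

(c), (d) The $K$-legs only multiply by variables. A variable $z_k$ can be removed only by a leg $-k$ of the root or of an $H$-vertex, and each such leg removes at most one variable. This gives (c). In case (B), all variables other than $z_0$ must be removed, which gives (d).
\end{proof}

\subsubsection{Counting flows}
Let $c^{q,d}$ be the contribution to $c^q$ of the clusters with $d\le4D+r$ legs, and put $S_d=\sum_q\|c^{q,d}\|_D^2$. Below, $\Lambda$ stands for $(D+r)^C$, where the absolute constant $C$ may grow from line to line. Since $d'\le4(D+r)$, any factor $(Cd')^{Cd'}$ is at most $\Lambda^{d'}$.

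Fix $q$ and a monomial $z^\gamma\lambda^\beta$. By Lemma \ref{lem:linked}(a) and (c), the clusters contributing to it take their frequencies and sample indices from fixed sets of size $O(d')$. There are at most $\Lambda^{d'}$ such clusters. By Cauchy--Schwarz and Lemma \ref{lem:linked}(a),
\begin{equation}\label{eq:Sd}
S_d\le\Lambda^{d'}\sum_{q}\ \sum_{\cC:\,c_\cC\ne0}|w_\cC|^2\nu^{-2|\beta(\cC)|}.
\end{equation}

To each term assign a \emph{shape}. It records the type and the number $j_v$ of legs of each vertex $v$, which $o_v$ of these legs are zero, and a connected pairing as in Lemma \ref{lem:linked}(b). There are at most $\Lambda^{d'}$ shapes. Suppose that a shape has $E$ edges, and $V$ vertices besides the root. The frequencies off a spanning tree determine those on it, because the legs of each vertex sum to zero. The number of choices of all frequencies, including $q$, is therefore at most
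\[
L^{E-V}=L^{r/2}\prod_vL^{(j_v-o_v)/2-1}.
\]
Each $H$-vertex also has $n$ choices of sample index. Up to a factor $C^d$, a shape contributes to the sum in \eqref{eq:Sd} at most $L^{r/2}\prod_vW_v$, where
\begin{align*}
W_v&=s^{2-j}L^{(j-o)/2-1}=\mu^{1-j/2}L^{-o/2}&&\text{for a $K$-vertex},\\
W_v&=n\nu^{-2j}L^{j/2-1}=\frac nL\Big(\frac{\sqrt\mu}{\sigma^2}\Big)^j&&\text{for an $H$-vertex},
\end{align*}
with $j=j_v$ and $o=o_v$. Put $\vartheta=(D+r)^{-C_0}$.

\emph{Case (A).} For a $K$-vertex, $j\ge4$ and $W_v\le\vartheta^{j/2-1}\le\vartheta^{j/4}$. By hypothesis, $n\mu^{3/2}/(L\sigma^6)\le\vartheta$. Also $\sqrt\mu/\sigma^2\le L^{-1/2}\le\mu^{-1/2}\le\vartheta^{1/2}$. So for an $H$-vertex, where $j\ge3$, we get $W_v\le\vartheta^{1+(j-3)/2}\le\vartheta^{j/4}$. Hence $\prod W_v\le\vartheta^{d/4}$.

\emph{Case (B).} For a $K$-vertex, $W_v=\mu\cdot\mu^{-(j-o)/2}s^{-o}\le\mu^{-(j-o)/2}\vartheta^o$. For an $H$-vertex, $W_v\le\mu^{j/2}\vartheta^{j-1}\le\mu^{j/2}\vartheta^{j/2}$, since $\sigma^{-2}\le1/s\le\vartheta$. Let $d_H$, $d_K$ and $d_0$ count the $H$-legs, the non-zero $K$-legs and the zero legs. By Lemma \ref{lem:linked}(d), $d_K\le d_H+r$, and so $d-r\le2d_H+d_0$. Since $\mu\le1$,
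\[
\prod W_v\le\mu^{(d_H-d_K)/2}\vartheta^{d_0+d_H/2}\le\mu^{-r/2}\vartheta^{(d-r)_+/4}.
\]

As $p^rL^{r/2}=\mu^{r/2}$, both cases give
\[
p^rS_d\le\Lambda^{d+r}(1+\mu)^{r/2}\vartheta^{(d-r)_+/4}.
\]
Choose $C_0$ so large that $\Lambda\vartheta^{1/4}\le1/4$. Then $\sum_d(p^rS_d)^{1/2}\le(r+2)\Lambda^r(1+\mu)^{r/4}$. The triangle inequality completes the proof of Lemma \ref{lem:cert}. \qed

\section{Below the barrier: cliques in the difference set}\label{sec:dilute}

In this section $\alpha<1/2$ and $n\ge L^{1+\eps}\sigma^4$. We write $S$ for the support of $\theta$, and $\delta$ for a positive constant that may decrease from line to line.

Call a tuple $(t_1,\dots,t_m)$ in $\Z_L$ \emph{generic} if it satisfies no relation $\sum c_it_i=0$ with integer coefficients such that $\sum c_i=0$ and $0<\sum|c_i|\le6$. A \emph{clique} is a generic tuple with $t_1=0$ whose differences all lie in $S-S$. A clique is \emph{genuine} if it equals $\pm(u_i-u_1)_{i\le m}$ for some $u\in S^m$.

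\begin{lem}\label{lem:clique}
For each fixed $m\ge m_0(\alpha)$, the expected number of cliques of length $m$ that are not genuine is $O(s^mL^{-\delta})$.
\end{lem}

\subsection{Proof of Theorem \ref{thm:main}(i) for $\alpha<1/2$}
For $\ell\ne0$, let $A(\ell)$ be the sample average of $\sum_ty_i(t)y_i(t+\ell)$. Condition on a signal with $\|\theta\|^2\le2s$. By \eqref{eq:ros} and \eqref{eq:gauss}, every fixed moment norm of $A(\ell)-a(\ell)$ is $O(\sigma^2\sqrt{L/n})$. So with high probability
\[
\max_{\ell\ne0}|A(\ell)-a(\ell)|\le\eta:=L^{-\eps/3}.
\]
Call a generic tuple with $t_1=0$ \emph{visible} if $|A(t_i-t_j)|>\eta$ for all $i\ne j$. Every visible tuple is a clique. Fix $m\ge\max(m_0,3)$. The algorithm is as follows.
\begin{enumerate}
\item List the visible $m$-tuples, and choose one, $(t_1,\dots,t_m)$, uniformly at random.
\item Put $b=|A(t_2)A(t_3)/A(t_3-t_2)|^{1/2}$.
\item If $(t_1,\dots,t_m,t)$ is visible, let $\wt\theta(t)$ be $A(t)/b$, truncated to $[-\log L,\log L]$. Otherwise put $\wt\theta(t)=0$.
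\end{enumerate}
Once $A$ is computed, this takes time $L^{O(m)}$.

Call a tuple $u$ of points of $S$ \emph{good} if it is generic, each of its differences has a unique representation in $S-S$, and $|\theta(u_i)|\ge\eta^{1/8}$ for all $i$. A second representation of a difference in a generic tuple needs one or two further points of $S$, which has probability $O(p+\mu)$. So the expected number of $m$-tuples that are not good is
\[
O\big(s^m(1/s+p+\mu+\eta^{1/8})\big).
\]
By Markov's inequality and Lemma \ref{lem:clique}, the following holds with high probability for $j=m$ and $j=m+1$. At most $s^jL^{-\delta}$ tuples in $S^j$ are not good, and at most $s^jL^{-\delta}$ cliques of length $j$ are not genuine. With high probability we also have $|S|=s(1+O(L^{-\delta}))$, $\|\theta\|^2\ge s/2$ and $\max|\theta(t)|\le\log L$. We work on these events.

Each good $u\in S^m$ gives two visible tuples $\pm(u_i-u_1)_i$. Each of these arises from just one tuple in $S^m$ and one sign. Indeed, suppose that $u_i-u_1=\pm(u_i'-u_1')$ for all $i$. With the plus sign, uniqueness of representations gives $u'=u$. With the minus sign it gives $u_1'=u_2$ and $u_1'=u_3$, which is impossible.

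It follows that, with probability $1-O(L^{-\delta})$, step 1 selects a tuple coming from a good $u$. Given this, $u$ is uniform among the good tuples. After reflecting $\theta$ we may take the sign to be plus. Then $b=|\theta(u_1)|(1+O(\eta^{3/4}))$. Whenever $(u,u_1+t)$ is a good $(m+1)$-tuple,
\[
\wt\theta(t)=\operatorname{sign}(\theta(u_1))\,\theta(u_1+t)\,(1+O(\eta^{3/4})).
\]

There are two other ways for a coordinate $t$ to be wrong. The first is that $u_1+t\in S$ but the extended tuple is not good. The second is that $u_1+t\notin S$ but $(t_1,\dots,t_m,t)$ is visible. In the second case this tuple is not genuine, by the uniqueness just proved. Averaging over $u$, each case occurs for $O(sL^{-\delta})$ values of $t$. The error at each such coordinate is at most $2\log L$. Markov's inequality completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:clique}}
Given a clique $t$, choose for each $i<j$ two points of $S$ with difference $t_i-t_j$. By genericity, these pairs form a simple graph with $\binom m2$ edges. There are $O_m(1)$ possible patterns for this graph with its labelled and oriented edges. Let its components have $j_1,\dots,j_h\ge2$ vertices. Given $t$ and the pattern, each component is determined by one of its points. The expected number of cliques with this pattern is thus at most
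\[
L^{m-1}\prod_iLp^{j_i}=L^{m-1-\sum_i\phi(j_i)},\qquad\phi(j)=(1-\alpha)j-1 .
\]
Since $\alpha<1/2$, the function $\phi$ is positive and increasing on $j\ge2$. Also $L^{m-1-\phi(m)}=s^m$.

We claim that $\sum\phi(j_i)>\phi(m)$, unless the graph is connected and has $m$ vertices. This is clear if some $j_i\ge m$. The ratio $\psi(j)=\phi(j)/\binom j2$ is positive, eventually strictly decreasing, and tends to zero. So for large $m$ we have $\psi(j)>\psi(m)$ whenever $2\le j<m$. If all $j_i<m$, then
\[
\sum\phi(j_i)>\psi(m)\sum\binom{j_i}2\ge\psi(m)\binom m2=\phi(m).
\]
This proves the claim. These patterns contribute $O(s^mL^{-\delta})$.

In the remaining case the graph is complete on $m$ points $u_1,\dots,u_m$. If $u-u'=t_i-t_j$, attach to $(u,u')$ the vector $e_i-e_j\in\Z^m$. By genericity, these vectors sum to zero around every triangle. So the $m-1$ vectors attached to the pairs $(u_l,u_1)$ have differences of the same form, and hence have pairwise inner products equal to $1$. They must all share their positive coordinate, or all share their negative coordinate. Hence $\{u_l\}$ is a translate of $\pm\{t_i\}$, and the clique is genuine. \qed

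\section{Above the barrier: the bispectrum at low signal-to-noise ratio}\label{sec:dense}

In this section $\alpha>1/2$ and $n\ge L^\eps n_*$, and we may assume that $\eps\le1/5$. We use the normalization and the Fourier notation of Section \ref{sec:lower}. Then
\begin{equation}\label{eq:sizes}
\nu^2\ge L,\qquad n\ge L^{5/2},\qquad\nu^3/\sqrt n\le L^{1/4-\eps/2}.
\end{equation}
Put $B(k,l)=X_kX_l\ol{X_{k+l}}$ if $k$, $l$ and $k+l$ are all non-zero, and $B(k,l)=0$ otherwise. Define $b(k,l)$ in the same way from a single sample $y$. The excluded indices are the only ones where two noise terms are correlated, so $\E[b\mid X]=B$. Let $B^{(1)}$ and $B^{(2)}$ be the averages of $b$ over two halves of the samples.

\begin{lem}\label{lem:typical}
With high probability, $\max_k|X_k|\le\log L$, at least $0.9L$ frequencies have $|X_k|\ge1/\log L$, and
\[
\max_t\Big|\sum_k(|X_k|^2-1)e^{2\pi\mathrm ikt/L}\Big|\le L^{4/5}.
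\]
\end{lem}

\begin{lem}\label{lem:noise}
Fix $\delta>0$, a signal as in Lemma \ref{lem:typical}, and a matrix $W$ with entries of modulus at most $1$. For $j=1,2$ and large $L$, with probability at least $1-L^{-2}$,
\[
\max_{k,l}|(B^{(j)}-B)(k,l)|\le L^{1/4-\eps/2+\delta},\qquad\|W\circ(B^{(j)}-B)\|\le L^{3/4-\eps/2+\delta},
\]
where $\circ$ is the entrywise product.
\end{lem}

\subsection{Proof of Theorem \ref{thm:main}(i) for $\alpha>1/2$}
We write $\eta$ for any quantity of the form $L^{-\eps/2}(\log L)^{O(1)}$. The \emph{top vector} of a matrix is its top left singular vector, multiplied by the square root of its top singular value. We use the standard perturbation bound: if $\|M-ww^*\|\le\kappa\|w\|^2$ with $\kappa\le1/4$, then the top vector of $M$ is within $O(\kappa\|w\|)$ of a unimodular multiple of $w$.

\medskip
\emph{Step 1: products at a fixed distance.}
For each $d\in\Z_L$, form the matrix
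\[
M^d(k,l)=B^{(1)}(k+d,l)\,\ol{B^{(2)}(k,l+d)}.
\]
Let $M_0^d$ be the same matrix built from $B$. Apply Lemma \ref{lem:noise} with $\delta=\eps/8$, first to $B^{(1)}$ conditionally on $B^{(2)}$, and then to $B^{(2)}$. With high probability, $\|M^d-M_0^d\|=O(L^{1-3\eps/4})$ for all $d$.

Put $w^d_k=X_{k+d}\ol{X_k}$. Outside two rows, two columns and one antidiagonal,
\[
M_0^d(k,l)=w^d_k\,\ol{w^d_l}\,|X_{k+l+d}|^2 .
\]
The exceptional entries change the norm by $O(\sqrt L\log^6L)$. The matrix $(|X_{k+l+d}|^2-1)_{k,l}$ is a circulant with permuted columns, so it has norm at most $L^{4/5}$ by Lemma \ref{lem:typical}. Hence $\|M^d-w^d(w^d)^*\|\le\eta L$.

The same lemma gives $0.8L/\log^4L\le\|w^d\|^2\le L\log^4L$. Let $\wt w^d$ be the top vector of $M^d$, with each entry projected onto the disc of radius $\log^2L$. This projection does not increase the error. So there are unknown unimodular numbers $\psi(d)$ with
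\begin{equation}\label{eq:w}
\|\wt w^d-\psi(d)w^d\|\le\eta\sqrt L\qquad\text{for all }d .
\end{equation}

\emph{Step 2: synchronizing the phases.}
Let $\chi(k,d)$ be the phase of $\sum_l\wt w^k_l\,\wt w^d_{l+k}\,\ol{\wt w^{k+d}_l}$. By \eqref{eq:w} and the bound on the entries, this sum is within $\eta L$ of
\[
\psi(k)\psi(d)\ol{\psi(k+d)}\sum_l|X_lX_{l+k}X_{l+k+d}|^2 .
\]
The last sum is at least $0.7L/\log^6L$. Therefore
\[
\chi(k,d)=\psi(k)\psi(d)\ol{\psi(k+d)}\,e^{\mathrm i\phi(k,d)},\qquad|\phi(k,d)|\le\eta .
\]
In the product $\chi(k,d)\chi(k+d,l)\ol{\chi(d,l)}\,\ol{\chi(k,d+l)}$ all the factors $\psi$ cancel. Its principal argument is therefore exactly
\[
\phi(k,d)+\phi(k+d,l)-\phi(d,l)-\phi(k,d+l).
\]
Let $\Phi(k,d)$ be the average of this computable quantity over $l$, and let $m(k)$ be the average of $\phi(k,l)$ over $l$. Then $\Phi(k,d)=\phi(k,d)+m(k+d)-m(d)-m(k)$. With $\psi_1=\psi e^{\mathrm im}$, we obtain the exact identity
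\[
\chi_1(k,d):=\chi(k,d)e^{-\mathrm i\Phi(k,d)}=\psi_1(k)\psi_1(d)\ol{\psi_1(k+d)}.
\]
Let $\psi_2(1)$ be any $L$-th root of $\prod_k\chi_1(k,1)=\psi_1(1)^L$. Define $\psi_2(k+1)=\psi_2(k)\psi_2(1)\ol{\chi_1(k,1)}$ recursively. Then $\psi_2(k)=\zeta^k\psi_1(k)$ for some $L$-th root of unity $\zeta$. In particular, $|\psi_2(k)-\zeta^k\psi(k)|\le\eta$ for all $k$.

\medskip
\emph{Step 3: the signal.}
Put $Q(l+d,l)=\wt w^d_l\,\ol{\psi_2(d)}$. The numbers $X'_k=\zeta^{-k}X_k$ are the Fourier coordinates of a shift $X'$ of $X$. By \eqref{eq:w}, the matrix $Q$ is within $\eta L$ of $(X'_k\ol{X'_l})_{k,l}$ in Frobenius norm. So the inverse Fourier transform $v$ of its top vector is within $\eta\sqrt L$ of $e^{\mathrm i\varphi}X'$ for some $\varphi$. Since $X'$ is real, the argument of $\sum_tv(t)^2$ determines $\varphi$ modulo $\pi$, up to an error $\eta$. We remove this phase, take the real part and multiply by $\sqrt p$. The result is within $\eta\sqrt s$ of a shift of $\pm\theta$. \qed

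\subsection{Proofs of Lemmas \ref{lem:typical} and \ref{lem:noise}}

\begin{proof}[Proof of Lemma \ref{lem:typical}]
With high probability the support has size between $s/2$ and $2s$. Given such a support, $X_k$ is a centred Gaussian with $\E|X_k|^2\in[1/2,2]$. A union bound gives the first claim. The real or the imaginary part has variance at least $1/4$, so $\P(|X_k|<1/\log L)=O(1/\log L)$. Markov's inequality gives the second claim.

For $t=0$, the sum in the third claim is $\|X\|^2-L$, whose variance is at most $3L^2/s\le3L^{3/2}$. For $t\ne0$, it is $a(t)/p$. The terms of $a(t)$ split into three families of independent centred variables. As $\mu\ge1$, \eqref{eq:ros} shows that every fixed moment norm of $a(t)/p$ is $O(\sqrt\mu/p)=O(\sqrt L)$. A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
Every fixed moment norm of $y_k$ is $O(\nu)$, so those of $b(k,l)$ are $O(\nu^3)$. The first bound follows from the scalar case of \eqref{eq:ros}, together with \eqref{eq:sizes} and Markov's inequality.

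Put $N=W\circ(b-B)$, and let $u$ be a unit vector. For $k\ne0$, the $k$-th entry of $(W\circ b)u$ has the form $y_k\sum_lc_ly_l\ol{y_{k+l}}$ with $\|c\|\le1$. The sum over $l$ is a quadratic form in $y$ with trace zero and Frobenius norm at most $1$. As $\|X\|^2\le2L\le2\nu^2$, its $L^4$ norm is $O(\nu^2)$ by \eqref{eq:gauss}. Hence $\E\|Nu\|^2=O(L\nu^6)$. The same holds for $N^*$ by symmetry.

Also, every fixed moment norm of $\|N\|_F$ is $O(L\nu^3)$. For fixed $h\ge4$, \eqref{eq:ros} gives
\[
\big(\E\|W\circ(B^{(j)}-B)\|^h\big)^{1/h}=O\big(L^{1/h}\nu^3\sqrt{L/n}+L\nu^3n^{1/h-1}\big)=O\big(L^{3/4-\eps/2+1/h}\big),
\]
where we used \eqref{eq:sizes}. Take $h$ large and apply Markov's inequality.
\end{proof}

\section{Identifiability from the power spectrum}

We now prove Theorem \ref{thm:ident}. The proof reads the signal from a tangent space, as in rigidity theory \cite{Con}, by finding the sparsest vectors in that space, as in dictionary learning \cite{SWW}. We certify generic rank with signals supported on a few points, a device also used in \cite{ZZ}.

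Fix a small $\delta>0$ such that $b:=L^\delta(1+\mu)\le sL^{-\delta}$ for large $L$. Let $\cS$ be the family of sets $S$ with $0.99s\le|S|\le1.01s$ such that each $\ell\in\Z_L$ has at most $b$ representations in each of the forms
\[
u-u'\ \ (\text{for }\ell\ne0),\qquad u+u',\qquad 2u-u',\qquad\text{with }u,u'\in S .
\]
For the support of $\theta$, each of these counts has mean at most $\mu+O(1)$ and splits into boundedly many sums of independent indicators. By \eqref{eq:ros}, the support lies in $\cS$ with high probability.

For $x\in\R^S$, write $a_x$ for its autocorrelation. The image $\cT_x$ of the differential of $x\mapsto a_x$ is spanned by the vectors
\[
v_t(\ell)=x(t+\ell)+x(t-\ell),\qquad t\in S .
\]

\begin{lem}\label{lem:tangent}
Let $L$ be large and $S\in\cS$. For $x$ outside a proper algebraic subset of $\R^S$, the $v_t$ are linearly independent, and the vectors of $\cT_x$ with at most $2.5s$ non-zero entries are exactly the multiples of single vectors $v_t$.
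\end{lem}

\subsection{Proof of Theorem \ref{thm:ident}}
Let $V_m$ be the set of all $a_x$ with $x\in\R^S$, $S\in\cS$ and $|S|=m$. It is semialgebraic of dimension at most $m$. Outside a subset of dimension less than $m$, it is therefore a smooth $m$-dimensional manifold \cite{BCR}. By Lemma \ref{lem:tangent}, $x\mapsto a_x$ is an immersion almost everywhere. So for almost every $x\in\R^S$, with $m=|S|$, the point $a_x$ is a smooth point of $V_m$ and lies in no $V_{m'}$ with $m'<m$. Then $\cT_x$ is the tangent space of $V_m$ at $a_x$, and so it is determined by $a_x$.

Call $x$ \emph{regular} if it has this property, satisfies Lemma \ref{lem:tangent}, and the numbers $|x(u)|$, $u\in S$, are non-zero, distinct, and different from all $|x(u')+x(u'')|$ with $u',u''\in S$. The regular signals form a semialgebraic set of full measure in each $\R^S$. Let $x\in\R^S$ and $x'\in\R^{S'}$ be regular, with $a_x=a_{x'}$. We show that $x'\in\cG x$.

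By Lemma \ref{lem:tangent}, $\cT_x$ determines the unordered family of vectors $v_t/v_t(0)=v_t/(2x(t))$. The coordinates of $a_x$ in this basis are the numbers $x(t)^2$. So there is a bijection $\pi:S\to S'$ with
\[
|x'(\pi t)|=|x(t)|,\qquad v'_{\pi t}/x'(\pi t)=v_t/x(t).
\]
Call $u\in S$ a \emph{neighbour} of $t\in S$ if $2t-u\notin S$. For each $t$, all but $b$ points of $S$ are neighbours. For a neighbour we have $v_t(u-t)=x(u)$, and so $|v'_{\pi t}(u-t)|=|x'(\pi u)|$. Regularity of $x'$ then gives
\begin{equation}\label{eq:iso}
\pi u-\pi t=\pm(u-t),\qquad x'(\pi u)/x'(\pi t)=x(u)/x(t).
\end{equation}

A point of $\Z_L$ is determined by its differences, up to sign, from two points $t_1,t_2$ with $2t_1\ne2t_2$. Take $t_1\in S$ and a neighbour $t_2$; these satisfy $2t_1\ne2t_2$. After a shift and a reflection, $\pi$ fixes $t_1$ and $t_2$. By \eqref{eq:iso}, it fixes all their common neighbours. Every $t\in S$ has at least three neighbours among these, so $\pi$ is the identity. The second identity in \eqref{eq:iso} now gives $x'=\pm x$.

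Let $\Psi_L$ be a semialgebraic section of $x\mapsto a_x$ on the regular signals, extended by zero. This proves the first claim. By Lusin's theorem, $\Psi_L(a)=\Psi(a)$ with probability at least $1-\eta/3$ for some uniformly continuous $\Psi$. The empirical autocorrelation, with $L\sigma^2$ subtracted at lag zero, has mean square error at most $C(L)\sigma^4/n$. Applying $\Psi$ to it proves the second claim. \qed

\subsection{Proof of Lemma \ref{lem:tangent}}
Each $v_t$ has at most $2|S|\le2.5s$ non-zero entries. Fix a symmetric set $R\subset\Z_L$ with $|R|\le2.5s$. It suffices to show that, for generic $x$, a combination $\sum h(t)v_t$ supported in $R$ has at most one non-zero coefficient. The case $R=\emptyset$ then gives independence.

The support of $v_t$ lies in $D_t=(S-t)\cup(t-S)$. The two halves of $D_t$ share at most $b$ points, and $|D_t\cap D_{t'}|\le4b$ for $t\ne t'$. Call $t\in S$ \emph{heavy} if $u-t\in R$ for at least $0.9|S|$ points $u\in S$. If there is a heavy point $t_0$, replace $R$ by $R\cup D_{t_0}$. In either case $|R|\le3s$. There is no second heavy point, since that would force $|R|\ge3.6|S|-6b$.

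It is now enough to show that the vectors $v_t$, for $t$ not heavy, are linearly independent on the complement of $R$. This is the non-vanishing of a minor, so it suffices to check it for one $x\in\R^S$. Take $x=\sum_{i\le k}\delta_{u_i}$, where $k=\lceil\log^2L\rceil$ and the $u_i$ are independent and uniform in $S$. Suppose that $h$ is supported on the non-heavy points of $S$, and that
\begin{equation}\label{eq:rows}
\sum_i\big(h(u_i+\ell)+h(u_i-\ell)\big)=0\qquad\text{for all }\ell\notin R .
\end{equation}
We show that, with high probability, this forces $h=0$.

Fix a non-heavy $t$, and condition on $t\notin\{u_1,\dots,u_k\}$. The equation for $\ell=t-u_i$ reads $h(t)=0$, provided that
\begin{itemize}
\item[(1)] $t-u_i\notin R$ and $2u_i-t\notin S$;
\item[(2)] $u_j\pm(t-u_i)\notin S$ for all $j\ne i$.
\end{itemize}
Condition (1) holds independently for each $i$, with probability at least $0.09$. So it holds for at least $k/20$ indices, except with probability $e^{-\Omega(k)}$.

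Given $u_1,\dots,u_{i-1}$, the probability that (2) fails for some $j<i$ is at most $2kb/(|S|-1)=o(1)$. So this happens for at most $k/100$ indices $i$, except with probability $e^{-\Omega(k)}$. Reversing the order gives the same bound for $j>i$. Hence some $i$ satisfies both conditions. By a union bound over $t$, with high probability every solution $h$ vanishes outside $\{u_1,\dots,u_k\}$.

Finally, except with probability $O(k^2b/s+k^4/s)=o(1)$, the differences $u_i-u_j$ with $i\ne j$ are distinct, non-zero and outside $R$. Then \eqref{eq:rows} gives $h(u_i)+h(u_j)=0$ for all $i\ne j$. Since $k\ge3$, we get $h=0$. \qed

\appendix
\section{Appendix: moment inequalities}

Let $N_i$ be independent centred random $L\times L$ matrices, and let $h\ge2$. The noncommutative Rosenthal inequality \cite{JX} implies
\begin{equation}\label{eq:ros}
\Big(\E\Big\|\sum_iN_i\Big\|^h\Big)^{1/h}\le C_h\Big(L^{1/h}\sqrt v+\Big(\sum_i\E\|N_i\|_F^h\Big)^{1/h}\Big),
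\end{equation}
where $v=\max\{\|\sum\E N_iN_i^*\|,\|\sum\E N_i^*N_i\|\}$. The case of $1\times1$ matrices is Rosenthal's scalar inequality.

Let $y=u+\sigma\xi$ with $\xi$ standard Gaussian, and let $A$ be a complex matrix of trace zero. Then $\E[y^{\top}Ay]=u^{\top}Au$. A computation of the variance and Gaussian hypercontractivity give
\begin{equation}\label{eq:gauss}
\big(\E|y^{\top}Ay-u^{\top}Au|^h\big)^{1/h}\le C_h\big(\sigma^2\|A\|_F+\sigma\|A\|\,\|u\|\big).
\end{equation}

\end{document}
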